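\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[How smooth is the rule for calling a game?]{How smooth is the rule for calling a game?\\ {\tiny Sharp boundary regularity for win-martingales}}
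\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Engelund determined when to stop watching a win-martingale and declare the outcome, for symmetric games that cannot end early and $C^1$ running costs. They proved that the optimal boundary is $C^1$. We find its exact regularity. Under their shape conditions, a cost with H\"older exponent $\alpha$ produces a boundary with exponent $\alpha$ if $\alpha\le1/2$, and $\alpha+1/2$ if $\alpha>1/2$. Both exponents are optimal. Above $1/2$ the converse holds, and the boundary is $C^1$ if and only if the cost has a continuous half derivative. The jump at $1/2$ is caused by contact with the myopic boundary, for which we obtain the sharp threshold.

We also extend the free-boundary solution to all positive continuous costs, to hard classification, and to games that terminate early. Symmetry, however, cannot be dropped. Without it, the time slices of the continuation region can be disconnected and the value function can fail to be differentiable.
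\end{abstract}

\maketitle

\section{Introduction}

An observer who pays to follow a game, and must eventually name the winner, will typically stop when the win probability leaves a moving interval. Neither the price of observation nor the rate at which information arrives has to vary smoothly. This raises a basic question: \emph{how regular is the optimal threshold, given the regularity of the cost?}

The setting is that of Campbell and Engelund \cite{CE}, who build on work in Bayesian sequential testing \cite{CZ,EV}. The win probability solves $dX=\sigma(X)\,dB$, observation costs $c(t)$ per unit time, and stopping costs $g(X)$. They assume that the problem is symmetric and that the gain rate $h=-\frac12\sigma^2g''$ is strictly unimodal. They also require that $c$ be $C^1$ with $c'/c$ bounded, that $c<\max h$, that $g'$ or $1/c$ be bounded, that the flow derivative be a martingale, and that $X$ never reach $\{0,1\}$. Their main theorems state that the continuation region has the form $\{1-b(t)<x<b(t)\}$, that the value function and $b$ are $C^1$, and that $b$ uniquely solves an integral equation. They leave early termination open, and suggest that most of the analysis carries over to asymmetric problems.

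Their proof uses the methods of De Angelis and Stabile \cite{DS}, De Angelis and Peskir \cite{DP}, and De Angelis and Lamberton \cite{DL}, and involves differentiating the cost. Rough data have been studied for the parabolic obstacle problem \cite{ALS,BDM,LM}, where free-boundary regularity is obtained at regular points with nonvanishing forcing. At such points Schauder scaling suggests a gain of half a time derivative; see \cite{LZ} for the relevant boundary estimates. The closest result of this kind that we know is due to Chen, Chadam and Saunders \cite{CCS}. For the inverse first-passage problem, they show that a survival function of class $C^{r+1/2}$ with negative slope has a $C^r$ boundary, for noninteger $r>1/2$. Locally, their obstacle problem corresponds to $h=0$, so the gain of half a derivative in that nondegenerate case is theirs. In our problem the forcing $c(t)-h(x)$ changes sign and can vanish on the free boundary. This changes the answer.

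We make three contributions. The main one is the optimal regularity of $b$. Under the shape conditions of \cite{CE}, the best exponent for $b$, over costs of exponent $\alpha$, is
\[
\alpha\quad\text{if }0<\alpha\le\tfrac12,\qquad\qquad \alpha+\tfrac12\quad\text{if }\alpha>\tfrac12,
\]
where $\sigma$ and $g$ are taken smooth if $\alpha\ge3/2$. For $\alpha>1/2$ the implication is an equivalence, integer exponents included, and we characterize the costs for which $b\in C^1$. In particular, the boundaries in \cite{CE} are $C^{1,1/2}$ and in general no better. For $\alpha\le1/2$ the gain is lost only where $b$ touches the myopic boundary $\{h=c\}$. The sharp threshold for such contact comes from Davis' constant in a moment inequality for Brownian motion \cite{Davis}.

Second, we obtain the continuation region, smooth fit and the integral equation without the additional requirements listed above. This covers early termination. Whether a voluntary stop must precede termination turns out to depend on the integrability of $\sigma^{-2}$, not on the accessibility of the endpoints. Third, we show that the structure and smooth-fit theorems of \cite{CE} become false when symmetry alone is removed.

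Sections \ref{sec:games} and \ref{sec:setup} introduce the model, and Section \ref{sec:main} states the results. The proofs for the value function, the boundary and the integral equation occupy Sections \ref{sec:value}, \ref{sec:boundary} and \ref{sec:integral}. Section \ref{sec:examples} contains the examples, including those that prove sharpness, and Section \ref{sec:conclusion} records what remains open.

\section{Motivating games}\label{sec:games}

We recall the reduction in \cite[Section 2]{CE}. Let $\Pi_s$ be the conditional probability of a win, with dynamics $d\Pi_s=\rho(s)\sigma(\Pi_s)\,dW_s$, and let $f(s)$ be the price of observation. Optimizing the final declaration leaves a concave terminal cost $g(\Pi)$. Squared loss, cross-entropy loss and hard classification give, respectively,
\[
x(1-x),\qquad -x\log x-(1-x)\log(1-x),\qquad x\wedge(1-x).
\]
On the clock $t=\int_0^s\rho^2$ the posterior becomes time-homogeneous and the running cost becomes $c(t)=f(s)/\rho^2(s)$. A rough information rate therefore produces a rough cost, even at a constant price.

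The Aldous, Bass and sequential-testing martingales have $\sigma(x)=\sin(\pi x)/\pi$, $\varphi(\Phi^{-1}(x))$ and $x(1-x)$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. They do not reach $\{0,1\}$ on the new clock. The Wright--Fisher martingale, $\sigma(x)=\sqrt{x(1-x)}$, and absorbed Brownian motion, $\sigma=1$, describe games that end early.

\section{Setup and Preliminary Analysis}\label{sec:setup}

\subsection{Problem formulation}

Let $X=X^x$ solve $dX_u=\sigma(X_u)\,dB_u$, $X_0=x$, up to the hitting time $\zeta\le\infty$ of $\{0,1\}$, and remain constant afterwards. Fix $T\in(0,\infty]$ and set
\[
V(t,x):=\inf_{\tau\le T-t}\E\Big[\int_0^\tau c(t+u)\,du+g(X^x_\tau)\Big],\qquad U:=g-V,
\]
where $\tau$ ranges over stopping times of $B$. We put $U(T,\cdot):=0$ and $\cL:=\frac12\sigma^2\partial_{xx}$. Within $[0,T)\times[0,1]$, the continuation and stopping regions are $\cC:=\{U>0\}$ and $\cD:=\{U=0\}$. Let
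\[
\tau^*=\tau^*(t,x):=\inf\{u\ge0:(t+u,X^x_u)\in\cD\}\wedge(T-t).
\]

\subsection{Assumptions}

The following is in force except in Proposition \ref{prop:asym}.

\begin{assumptionA}\leavevmode
\begin{enumerate}
\item $\sigma\in C^2((0,1))$ is positive and symmetric about $1/2$.
\item $g\in C([0,1])$ is concave and symmetric about $1/2$, with $g(0)=0<g(1/2)$. Its restriction to $[1/2,1)$ is $C^3$, and $h:=-\cL g$ is nonincreasing on $(1/2,1)$.
\item $c:[0,T)\to(0,\infty)$ is continuous.
\end{enumerate}
\end{assumptionA}

Nothing is required of $\sigma$ at the endpoints or of $c$ near $T$. The process $X$ is a bounded martingale with $X_\infty\in\{0,1\}$. The loss may have a kink, of size $\kappa:=-g'(\frac12+)\ge0$. We set $h(\frac12):=h(\frac12+)$ and $h(0)=h(1):=0$, although $h(1-)$ may be positive. The \emph{myopic boundary} is
\[
\gamma(t):=\sup\{x\in(\tfrac12,1):h(x)>c(t)\},\qquad\sup\emptyset:=\tfrac12 .
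\]
We extend $c$ continuously and positively to $(-1,T)$. This leaves $V$ unchanged for $t\ge0$ and makes $0$ an interior time. The letter $C$ denotes constants that may depend on the compact set under consideration.

\subsection{Preliminary analysis}

Let $L$ be the local time of $X$ at $1/2$ and $A_u:=\int_0^uh(X_r)\,dr+\kappa L_u$. The It\^o--Tanaka formula, localization and monotone convergence give $\E A_\tau=g(x)-\E g(X_\tau)$ for every stopping time $\tau$. We write $(P_r)$ for the semigroup of $X$.

\begin{lemma}\label{lem:dpp}
$V$ is continuous on $[0,T)\times[0,1]$. For every stopping time $\eta\le T-t$,
\begin{equation}\label{eq:dpp}
U(t,x)\ge\E\Big[A_\eta-\int_0^\eta c(t+u)\,du+U(t+\eta,X_\eta)\Big],
\end{equation}
with equality if $\eta\le\tau^*$. In particular, $\tau^*$ is optimal.
\end{lemma}

\begin{proof}
Solutions driven by the same Brownian motion are ordered martingales, so $\E|X^x_\tau-X^y_\tau|=|x-y|$. Since $g$ has a concave modulus of continuity, the functions $V(t,\cdot)$ and $P_rg$ are equicontinuous, and $P_rg(x)$ is continuous on $[0,\infty]\times[0,1]$. Since $g(X)$ is a supermartingale, replacing $\tau\le r'$ by $\tau\wedge r$, where $r\le r'$, raises the expected terminal cost by at most $P_rg(x)-P_{r'}g(x)$. Hence the value $V'$ for a horizon $T'<T$ is continuous, and
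\[
0\le V'-V\le P_{T'-t}g-P_{T-t}g,\qquad 0\le U\le g-P_{T-t}g .
\]
For $V'$ the lemma is the usual finite-horizon dynamic programming principle \cite[Chapter I]{PS}. Let $T'\uparrow T$. By the first bound, $V'\downarrow V$ locally uniformly. Thus $V$ is continuous and the optimal times for $V'$ increase to $\tau^*$. By the second bound, $U(t+r,X_r)\to0$ almost surely as $r\uparrow T-t$. Monotone and bounded convergence finish the proof.
\end{proof}

This proof does not use symmetry. By the lemma, $Y(t,x):=V(t,x)+\int_0^tc$ is a martingale along $X$ up to $\tau^*$. It therefore agrees, on rectangles in $\cC$, with the classical solution of $Y_t+\cL Y=0$ having the same boundary values. The coefficients do not depend on $t$, so $Y_t$ is a classical solution too, and $Y_x\in C^{1,2}(\cC)$. In particular,
\begin{equation}\label{eq:pde}
U_t+\cL U=c-h\qquad\text{in }\cC^+:=\cC\cap\{x>\tfrac12\}.
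\end{equation}
We use the Lamperti transform $\Psi$ with $\Psi'=\sqrt2/\sigma$. Before $\zeta$,
\begin{equation}\label{eq:lamperti}
d\Psi(X_u)=\mu(\Psi(X_u))\,du+\sqrt2\,dB_u,\qquad\mu:=-\tfrac1{\sqrt2}\,\sigma'\circ\Psi^{-1}\in C^1 .
\end{equation}

\section{Main Results}\label{sec:main}

We begin with the geometry of the optimal rule. Some statements use the condition
\begin{equation}\label{eq:strict}
h\text{ is strictly decreasing on }\{x\in(\tfrac12,1):h(x)>0\},
\end{equation}
which holds in \cite{CE} and for hard classification.

\begin{theorem}[Structure of the continuation region]\label{thm:structure}
There is a lower semicontinuous $b:[0,T)\to[\frac12,1]$ with $b\ge\gamma$ and $\cC=\{(t,x):1-b(t)<x<b(t)\}$. Moreover:
\begin{enumerate}
\item $b$ is continuous at each $t$ for which $h<c(t)$ on $(b(t),1)$. Under \eqref{eq:strict}, this is every $t$.
\item $b(t)>1/2$ if $\kappa>0$ or $c(t)<h(1/2)$.
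\item If $\int_0^1\sigma^{-2}=\infty$, then $b(t)<1$ whenever $c(t)>h(1-)$. In particular, $b<1$ if the endpoints are inaccessible.
\item If $T=\infty$ and $(\sup c)\int_0^1\sigma^{-2}<g(1/2)$, then $b\equiv1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Smooth fit]\label{thm:smooth}
On $[0,T)\times(0,1)$, the derivative $V_x$ is continuous and the weak derivatives $V_t,V_{xx}$ are locally bounded. The function $V$ is $C^{1,2}$ in $\cC$, and is $C^1$ off the set $\{(t,\frac12):b(t)=\frac12\}$.
\end{theorem}

We measure regularity in the local H\"older--Zygmund spaces $\cZ^r(I):=B^r_{\infty,\infty,\mathrm{loc}}(I)$, $r\in\mathbb R$. For noninteger $r>0$ these are the usual local H\"older spaces, and $C^n\subset\cZ^n$ for integers $n\ge0$. An exponent $\alpha>0$ is \emph{admissible} if $\alpha<3/2$, or if $\sigma$ and $g$ are $C^\infty$ on $(1/2,1)$. We say that $c$ has a \emph{continuous half derivative} on $I$ if, for each $t_1<T$, the function
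\[
t\mapsto\int_t^{t_1}\frac{c(r)}{\sqrt{r-t}}\,dr
\]
is $C^1$ on $I\cap(0,t_1)$. The set of nondegenerate times is
\[
\cN:=\{t\in(0,T):\tfrac12<b(t)<1,\ h(b(t))<c(t)\}.
\]
It is open by Theorem \ref{thm:structure}(i). For hard classification with $\int_0^1\sigma^{-2}=\infty$, it is all of $(0,T)$.

\begin{theorem}[Gain of half a derivative]\label{thm:half}
Let $I\subset\cN$ be open. For every admissible $\alpha$, we have $b\in\cZ^{\alpha+1/2}(I)$ if and only if $c\in\cZ^\alpha(I)$. Also, $b\in C^1(I)$ if and only if $c$ has a continuous half derivative on $I$.
\end{theorem}

Our main theorem makes no nondegeneracy assumption.

\begin{theorem}[Optimal regularity of the boundary]\label{thm:main}
Suppose that $h'<0$ on $(1/2,1)$. Let $I\subset(0,T)$ be an open interval on which $1/2<b<1$.
\begin{enumerate}
\item If $0<\alpha\le1/2$ and $c\in\cZ^\alpha(I)$, then $b\in\cZ^\alpha(I)$.
\item If $\alpha>1/2$ is admissible, then $b\in\cZ^{\alpha+1/2}(I)$ if and only if $c\in\cZ^\alpha(I)$.
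\item $b\in C^1(I)$ if and only if $c$ has a continuous half derivative on $I$.
\item If $t\in I$ and $b(t)=\gamma(t)$, then
\begin{equation}\label{eq:contact}
\limsup_{u\downarrow0}\frac{c(t+u)-c(t)}{\sqrt u}\ge\frac{3\sqrt3}2\,\sigma(b(t))\,|h'(b(t))| .
\end{equation}
\end{enumerate}
For every such $\sigma,g$ and every finite $T$, neither the exponent of $b$ in \textup{(i)} nor the constant in \textup{(iv)} can be increased.
\end{theorem}

\begin{corollary}\label{cor:CE}
Under Assumption B of \cite{CE}, $b\in C^{1,1/2}_{\mathrm{loc}}([0,T))$, and this exponent is optimal. If $\sigma$ and $g$ are also smooth, then $b\in C^\infty((0,T))$ if and only if $c\in C^\infty((0,T))$.
\end{corollary}

Finally, for $\beta:[0,T)\to[\frac12,1]$ write $\cC^\beta:=\{(t,x):1-\beta(t)<x<\beta(t)\}$ and
\[
V^\beta(t,x):=\E\Big[g(X_{T-t})+\int_0^{T-t}\Big(c(t+u)\ind{(t+u,X_u)\in\cC^\beta}+h(X_u)\ind{(t+u,X_u)\notin\cC^\beta}\Big)du\Big].
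\]

\begin{theorem}[Free-boundary integral equation]\label{thm:integral}
We have $V=V^b$. Under \eqref{eq:strict}, $b$ is the only continuous function $\beta$ with $\gamma\le\beta\le1$, and $\beta>1/2$ if $\kappa>0$, that satisfies
\[
V^\beta(t,\beta(t))=g(\beta(t))\ \text{ when }\beta(t)<1,\qquad V^\beta(t,\cdot)\le g\ \text{ when }\beta(t)=1 .
\]
\end{theorem}

The inequality is needed because the equation holds trivially at $x=1$.

\section{Properties of the Value Function}\label{sec:value}

In \cite{CE}, smooth fit is deduced from Lipschitz continuity of the boundary. Our boundary need not be Lipschitz, so we prove smooth fit first.

\subsection{Lipschitz estimates and monotonicity}

\begin{proposition}\label{prop:lip}
On compact subsets of $[0,T)\times(0,1)$, the function $V$ is Lipschitz in $t$ and $V_{xx}$ is bounded. Consequently $V_x$ is jointly continuous.
\end{proposition}

\begin{proof}
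The function $Y(t,x)=\inf_{\tau\le T-t}\E[\int_0^{t+\tau}c+g(X_\tau)]$ is nondecreasing in $t$. Fix $\delta>0$ with $t+4\delta<T$ on the compact set, and let $0<k<\delta$. Then $\Delta:=Y(\cdot+k,\cdot)-Y$ is nonnegative, and $\Delta\le Ck$ on $\cD$ in the relevant time range. For $r\in[\delta,2\delta]$, Lemma \ref{lem:dpp} with $\eta=\tau^*(t,x)\wedge r$ gives
\[
\Delta(t,x)\le\E\,\Delta(t+\eta,X_\eta)\le Ck+P_r\Delta(t+r,\cdot)(x).
\]
With $F(r):=P_rY(t+r,\cdot)(x)$, the last term equals
\[
F(r+k)-F(r)+(P_r-P_{r+k})Y(t+r+k,\cdot)(x).
\]
For continuous $\phi$, the function $P_r\phi(x)$ solves $(\partial_r-\cL)P_r\phi=0$. Interior estimates therefore give $|\partial_rP_r\phi(x)|\le C\|\phi\|_\infty$ for $r\ge\delta$. Since $F$ is bounded, averaging over $r\in[\delta,2\delta]$ yields $\Delta(t,x)\le Ck$.

In $\cC$ we have $\cL V=-Y_t\le0$. At points of $\cD$, the concave function $g$ touches $V(t,\cdot)$ from above. Thus $V(t,\cdot)$ has a local supporting line from above at every point, and is concave.

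Let $\rho$ be the exit time from a small interval around $x$, capped at $\delta$. Lemma \ref{lem:dpp} and the Lipschitz bound give
\[
V(t,x)\le\E V(t,X_\rho)+C\,\E\rho,\qquad \E\rho\le C(\E X_\rho^2-x^2).
\]
For a large, locally uniform $K$, the function $\phi(x):=V(t,x)+Kx^2$ therefore satisfies $\phi(x)<\E\phi(X_\rho)$. Hence $\phi$ minus an affine function has no local maximum, so $\phi$ is convex. This bounds $V_{xx}$. Together with continuity of $V$, the bound implies continuity of $V_x$.
\end{proof}

\begin{proposition}\label{prop:mono}
$U(t,\cdot)$ is symmetric about $1/2$ and nonincreasing on $[1/2,1]$. The function $q:=-\sigma U_x$ is positive on $\cC^+$.
\end{proposition}

\begin{proof}
Symmetry is clear. For $1/2\le x<y<1$, let
\[
\eta:=\tau^*(t,y)\wedge\inf\{u:X^x_u+X^y_u=1\}.
\]
Before $\eta$ we have $1-X^y<X^x\le X^y<1$, and in particular $X^y>1/2$. Hence $A^x_\eta\ge A^y_\eta$. The value $U(t+\eta,X^y_\eta)$ is either $0$ or $U(t+\eta,X^x_\eta)$. Thus \eqref{eq:dpp} gives $U(t,x)\ge U(t,y)$.

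Differentiating \eqref{eq:pde}, we find
\begin{equation}\label{eq:q}
q_t+\cL q-\tfrac12\sigma\sigma''q=\sigma h'\le0\qquad\text{in }\cC^+.
\end{equation}
If $q\ge0$ vanished at a point of $\cC^+$, the strong maximum principle would make it vanish on that whole time slice of $\cC^+$. Then $U$ would be constant on the slice and zero at its right endpoint, a contradiction.
\end{proof}

Define $b(t):=\min\{x\ge1/2:U(t,x)=0\}$. Then $\cC=\cC^b$, and $b$ is lower semicontinuous because $\cC$ is open. If $h(x)>c(t)$, waiting until the exit from a small neighborhood has positive gain. Hence $b\ge\gamma$.

\subsection{The smooth fit}

A \emph{box} is a rectangle $Q=(t_0-\delta,t_0+\delta)\times(x_0-r,x_0+r)$ whose closure lies in $(-1,T)\times(1/2,1)$. For $(t,x)\in\cC$ in the concentric box of half the size, let $\eta_Q$ be the minimum of $\tau^*$ and the exit time of $(t+u,X_u)$ from $Q$. On $\{\eta_Q<\tau^*\}$, the quantity $\eta_Q+(X_{\eta_Q}-x)^2$ is bounded away from zero. Therefore
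\begin{equation}\label{eq:exit}
\PP(\eta_Q<\tau^*)\le C\,\E\eta_Q .
\end{equation}
Applying It\^o's formula to $e^{-Ku}q(t+u,X_u)$ with $K$ large, and using \eqref{eq:q}, we also get
\begin{equation}\label{eq:qsuper}
\E\Big[q(t+\theta,X_\theta)+\int_0^\theta|h'(X_u)|\,du\Big]\le Cq(t,x)\qquad\text{for stopping times }\theta\le\eta_Q .
\end{equation}

\begin{lemma}\label{lem:Ut}
For such $(t,x)$, we have $|U_t(t,x)|\le\E|c(t+\eta_Q)-c(t)|+C\,\E\eta_Q$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_Q$. For small $k$ of either sign, \eqref{eq:dpp} shows that $U(t+k,x)-U(t,x)$ is at least
\[
\E\Big[\int_t^{t+k}c-\int_{t+\eta}^{t+\eta+k}c+\big(U(t+k+\eta,X_\eta)-U(t+\eta,X_\eta)\big)\ind{\eta<\tau^*}\Big].
\]
Divide by $k$ and let $k\to0$ from both sides, using Proposition \ref{prop:lip} for domination. This gives
\[
U_t(t,x)=\E\big[c(t)-c(t+\eta)+U_t(t+\eta,X_\eta)\ind{\eta<\tau^*}\big].
\]
Now apply \eqref{eq:exit}.
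\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $(t_n,x_n)\in\cC$ converge to $(t_0,x_0)\in\cD$, where $1/2<x_0<1$. Take a box $Q$ centered at the limit, let $J$ be the closure of its spatial side, and let $\eta_n$ be the times $\eta_Q$ for the points $(t_n,x_n)$. Fix $t_1\in(t_0,t_0+\delta)$ and put $r_n:=t_1-t_n$.

The function $U(t_0,\cdot)$ has a minimum at $x_0$, so $q(t_n,x_n)\to0$ by Proposition \ref{prop:lip}. By \eqref{eq:qsuper},
\[
\E\big[q(t_1,X^{x_n}_{r_n})\ind{\eta_n>r_n}\big]\to0 .
\]
On $\{\eta_n>r_n\}$, the point $X^{x_n}_{r_n}$ lies in $J$ and below $b(t_1)$. By Proposition \ref{prop:mono}, $q(t_1,\cdot)$ is bounded away from zero on $J\cap(0,b(t_1)-\eps]$. Since $X^{x_n}_{r_n}\to X^{x_0}_{t_1-t_0}$ in $L^1$, we obtain
\[
\limsup_n\PP(\eta_n>r_n)\le\PP\big(X^{x_0}_{t_1-t_0}\in J\cap[b(t_1)-\eps,b(t_1)]\big).
\]
The right side vanishes as $\eps\downarrow0$, because the law of $X^{x_0}_{t_1-t_0}$ has no atoms in $(0,1)$. As $t_1$ was arbitrary, $\eta_n\to0$ in probability. Lemma \ref{lem:Ut} now gives $U_t(t_n,x_n)\to0$.

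Thus the weak derivative $U_t\mathbf 1_{\cC}$ is continuous for $1/2<x<1$. Symmetry, Proposition \ref{prop:lip} and interior regularity in $\cC$ give the remaining assertions.
\end{proof}

\subsection{The continuation region}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Only (i)--(iv) remain.

(i) Suppose that $t_n\to t$ and $b(t)<x_1<x_2<b(t_n)$ for all $n$. On $\{t\}\times[x_1,x_2]$ we have $U_t=0$ and $c-h>0$. By \eqref{eq:pde} and Theorem \ref{thm:smooth}, $U_{xx}(t_n,\cdot)\ge m>0$ on $[x_1,x_2]$ for large $n$. Since $U\ge0\ge U_x$ at $(t_n,x_2)$, we get $U(t_n,x_1)\ge m(x_2-x_1)^2/2$. This contradicts $U(t,x_1)=0$, so $b$ is upper semicontinuous at $t$. Finally, $b\ge\gamma$ gives $h\le c(t)$ on $(b(t),1)$, and \eqref{eq:strict} makes this inequality strict.

(ii) If $\kappa>0$, the $C^1$ function $V(t,\cdot)$ cannot equal $g$. If $c(t)<h(1/2)$, then $\gamma(t)>1/2$.

(iii) Choose $h(1-)<m_1<m_2$ and $\delta\in(0,T-t)$ with $c\ge m_2$ on $[t,t+\delta]$. Choose $x_1\in(1/2,1)$ with $h(x_1)<m_1$ and $g(x_1)\le(m_2-m_1)\delta$. For $x_2\in(x_1,1)$, define on $[x_1,1]$
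\[
\psi(x):=g(x)-2\int_{x\wedge x_2}^{x_2}(y-x)\,\frac{m_1-h(y)}{\sigma^2(y)}\,dy .
\]
Then $\psi\le g\le g(x_1)$, the function $\psi$ is $C^1$ at $x_2$, and $\cL\psi\ge-m_1$ elsewhere. Since $\sigma^{-2}$ is not integrable at $1$, we can fix $x_2$ with $\psi(x_1)\le0$.

The function $\phi(u,x):=(1-u/\delta)\psi(x)$ satisfies $\phi\le g$ and $\phi_u+\cL\phi\ge-m_2$ for $0\le u\le\delta$. It is nonpositive when $u=\delta$ or $x=x_1$. Start $X$ at $x_2$, and let $\eta$ be the minimum of $\tau^*$, $\delta$ and the hitting time of $x_1$. Then
\[
V(t,x_2)\ge\E[m_2\eta+V(t+\eta,X_\eta)]\ge\E[m_2\eta+\phi(\eta,X_\eta)]\ge\psi(x_2)=g(x_2),
\]
so $b(t)\le x_2$. If the endpoints are inaccessible, Feller's test gives $\int^1(1-y)\sigma^{-2}\,dy=\infty$. Since $g$ is bounded, $\int^1(1-y)h\sigma^{-2}\,dy<\infty$. Hence $h(1-)=0$, and the argument applies at every $t$.

(iv) The Green function of $(0,1)$ gives $\E\zeta\le2x(1-x)\int_0^1\sigma^{-2}$. Concavity gives $g(x)\ge2g(\frac12)x(1-x)$. Waiting until $\zeta$ is therefore strictly cheaper than stopping at once.
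\end{proof}

\section{Properties of the Optimal Stopping Boundary}\label{sec:boundary}

In the first two subsections we work near $(t_0,b(t_0))$, where $t_0\in\cN$, and all regularity statements are local. By \eqref{eq:pde} and Theorem \ref{thm:smooth}, $U_{xx}\ge m>0$ in $\cC$ near this point, and $U_t$ tends to zero there. For nearby times with $b(t')>b(t)$,
\[
\tfrac m2\big(b(t')-b(t)\big)^2\le U(t',b(t))-U(t,b(t))\le|t'-t|\sup|U_t|,
\]
with the supremum taken over the segment joining the two points. Thus, for every $\eps>0$,
\begin{equation}\label{eq:flat}
|b(t')-b(t)|\le\eps|t'-t|^{1/2}\qquad\text{for $t,t'$ sufficiently close to $t_0$.}
\end{equation}

We also use the coordinates $s=-t$, $y=\Psi(x)$, in which we keep the letters $c$ and $h$. Put
\[
\tilde U(s,y):=U(t,x),\qquad v:=\tilde U_y,\qquad\ell(s):=\Psi(b(-s)),\qquad f(s):=c(s)-h(\ell(s))>0 .
\]
The functions $b$ and $\ell$ have the same regularity in the range considered. By Theorem \ref{thm:smooth},
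\begin{equation}\label{eq:obstacle}
\tilde U_s-\tilde U_{yy}=\mu v+(h-c)\ind{y<\ell(s)}
\end{equation}
in distributions. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $s_0=-t_0$.

Let $p(s,y):=(4\pi s)^{-1/2}e^{-y^2/4s}$. Write $H^\theta$ for the parabolic H\"older space with exponent $\theta$ in space and $\theta/2$ in time. We use three classical facts; see \cite[Chapter IV]{LSU} and \cite[Chapter 14]{Cannon}.
\begin{enumerate}[label=(H\arabic*)]
\item Let $F$ be continuous with $F_s-F_{zz}=G$, either in an open set or in a half-neighborhood $\{z>0\}$ with $F=0$ on $z=0$. If $G\in L^r$ with $3<r<\infty$, then $F_z\in H^{1-3/r}$. If $G\in H^\theta$ with $\theta>0$ noninteger, then $F_z\in H^{1+\theta}$. Both conclusions hold locally, up to $z=0$.
\item For $\phi\in C_c(\mathbb R)$, the Poisson extension $\int_0^\infty\phi(s-r)\frac zrp(r,z)\,dr$ solves the heat equation in $z>0$ with boundary values $\phi$. Its Fourier multiplier in $s$ is $e^{-z\sqrt{i\xi}}$. It lies in $H^{2\beta}$ up to $z=0$ if $\phi\in\cZ^\beta$, where $\beta>0$ and $2\beta\notin\mathbb N$.
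\item Let $\ell$ be H\"older with exponent above $1/2$ and let $\phi\in C_c(\mathbb R)$. Then the potential $S(s,y)=\int_{-\infty}^sp(s-r,y-\ell(r))\phi(r)\,dr$ satisfies
\[
S_y(s,\ell(s)+)=-\tfrac12\phi(s)+\int_{-\infty}^sp_y(s-r,\ell(s)-\ell(r))\phi(r)\,dr .
\]
\end{enumerate}

\subsection{Exponents below one half}

The next estimate is a form of Burkholder's one-sided maximal inequality \cite{Bur}. We include a direct proof.

\begin{lemma}\label{lem:moment}
For $0<\alpha<1/2$ there are $\eps,C>0$ with the following property. If $d>0$, $\eta$ is a bounded stopping time, and $B_u\le d+\eps\sqrt u$ on $[0,\eta]$, then $\E\eta^\alpha\le Cd^{2\alpha}$.
\end{lemma}

\begin{proof}
Let $\theta=\eta\wedge r$. The inequality $\E|B_r|\le\E|B_\theta|+\E|B_r-B_\theta|$ reads
\[
\sqrt{2/\pi}\;\E\big[\sqrt r-\sqrt{r-\theta}\,\big]\le\E|B_\theta|=2\E B_\theta^+ .
\]
Hence $\E[\eta\wedge r]\le6\sqrt r\,(d+\eps\E\sqrt{\eta\wedge r})$. Use this for $r>d^2$, and use $\eta\wedge r\le r$ for $r\le d^2$. Multiply by $r^{\alpha-2}$ and integrate. Both $\int_0^\infty(\eta\wedge r)r^{\alpha-2}dr$ and $\int_0^\infty\sqrt{\eta\wedge r}\,r^{\alpha-3/2}dr$ are finite multiples of $\eta^\alpha$. We obtain $\E\eta^\alpha\le C_\alpha(d^{2\alpha}+\eps\E\eta^\alpha)$, and take $\eps=1/(2C_\alpha)$.
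\end{proof}

\begin{proposition}\label{prop:low}
Let $0<\alpha<1/2$. Near $t_0$, we have $c\in\cZ^\alpha$ if and only if $b\in\cZ^{\alpha+1/2}$. In that case, with $d:=b(t)-x$,
\begin{equation}\label{eq:Utd}
|U_t(t,x)|\le Cd^{2\alpha}\qquad\text{in $\cC$ near $(t_0,b(t_0))$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $c\in\cZ^\alpha$, and take a small box $Q$ centered at $(t_0,b(t_0))$. For $u\le\eta_Q$, \eqref{eq:flat} gives $X_u-x\le d+\eps\sqrt u$. By \eqref{eq:lamperti}, $B_u\le C(d+\eps\sqrt u+u)$, where $C$ does not grow as $Q$ shrinks. So Lemma \ref{lem:moment} applies once $Q$ is small, and Lemma \ref{lem:Ut} yields \eqref{eq:Utd}.

Integrating \eqref{eq:pde} twice from the boundary, we get
\[
U(t,x)=F(t)d^2+O(d^{2+2\alpha}),\qquad F(t):=\frac{c(t)-h(b(t))}{\sigma^2(b(t))} .
\]
The function $F$ is positive, and lies in $\cZ^\alpha$ by \eqref{eq:flat}. Let $k=|t'-t|$ and $x=b(t)-\sqrt k$. By \eqref{eq:flat}, $b-x\in[\frac12\sqrt k,\frac32\sqrt k]$ at all times between $t$ and $t'$. Hence \eqref{eq:Utd} gives $U(t',x)-U(t,x)=O(k^{1+\alpha})$. The expansion then gives $(b(t')-x)^2-k=O(k^{1+\alpha})$, that is, $b(t')-b(t)=O(k^{\alpha+1/2})$.

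Conversely, let $\ell\in\cZ^{\alpha+1/2}$. Differentiating \eqref{eq:obstacle} in $y$ shows that $v_s-v_{yy}$ equals $f(s)\delta_{\ell(s)}(dy)$ plus a bounded function. Let $S$ be the potential in (H3) with $\phi=\chi f$. By (H1), $(v-S)_y\in H^\theta$ for every $\theta<1$. Since $v=0$ for $y>\ell(s)$, (H3) gives
\[
\tfrac12f(s)=(v-S)_y(s,\ell(s))+\int_{-\infty}^sK(s,r)\chi(r)f(r)\,dr,\qquad K(s,r):=p_y(s-r,\ell(s)-\ell(r)).
\]
The first term is in $\cZ^\alpha$. The bounds $|p_y|\le C|y|s^{-3/2}$, $|p_{yy}|\le Cs^{-3/2}$ and $|p_{ys}|\le C|y|s^{-5/2}$ imply $|K(s,r)|\le C(s-r)^{\alpha-1}$ and, for $s-r\ge k>0$,
\[
|K(s+k,r)-K(s,r)|\le Ck^{\alpha+1/2}(s-r)^{-3/2}+Ck(s-r)^{\alpha-2}.
\]
Splitting the integral at $r=s-k$, we see that its increments are $O(k^\alpha)$. Hence $f$, and with it $c=f+h(\ell)$, lies in $\cZ^\alpha$.
\end{proof}

\subsection{A half-derivative identity}

Define
\[
\partial^{1/2}\phi(s):=\frac1{\sqrt\pi}\frac d{ds}\int_{-\infty}^s\frac{\phi(r)}{\sqrt{s-r}}\,dr ,
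\]
which has Fourier multiplier $\sqrt{i\xi}$. The kernel is smooth off the diagonal. So $c$ has a continuous half derivative near $t_0$ exactly when $\partial^{1/2}(\chi c)$ is continuous near $s_0$. We need elliptic regularity and the product rule in Zygmund spaces; see \cite[Chapter 13]{Taylor} and \cite[Section 2.8]{Triebel}.
\begin{enumerate}[label=(Z\arabic*)]
\item For $\phi\in C_c(\mathbb R)$, $I$ open and $r\in\mathbb R$, the conditions $\phi\in\cZ^r(I)$, $\partial^{1/2}\phi\in\cZ^{r-1/2}(I)$ and $\phi'\in\cZ^{r-1}(I)$ are equivalent.
\item Multiplication is continuous from $\cZ^\rho\times\cZ^r$ to $\cZ^r$ if $\rho>|r|$, or if $\rho\ge r>0$.
\end{enumerate}

\begin{proposition}\label{prop:identity}
Suppose that $c\in\cZ^{9/20}$ near $s_0$. Then, in distributions near $s_0$,
\begin{equation}\label{eq:identity}
f\,\ell'=-\partial^{1/2}(\chi c)+R,\qquad R\in\cZ^{1/8}.
\end{equation}
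Suppose further that $c\in\cZ^\beta$ and $\ell\in\cZ^{\beta+1/2}$, where $\beta>1/2$ and $2\beta\notin\mathbb N$. If $\beta<1$, or if $\sigma$ and $g$ are smooth, then $R\in\cZ^\beta$.
\end{proposition}

\begin{proof}
Put $\eps=1/20$. By Proposition \ref{prop:low}, $\ell\in\cZ^{1-\eps}$. In $\{y<\ell(s)\}$, the function $w:=\tilde U_s+c$ is $Y_t$ in the new coordinates, so $w_s=w_{yy}+\mu w_y$.

Let $d=\ell(s)-y>0$ be small. The rectangle $(s-d^2,s]\times(y-\frac d2,y+\frac d2)$ lies below the boundary. On it, $|w-c(s)|\le Cd^{1-2\eps}$ by \eqref{eq:Utd}. Interior Schauder estimates and \eqref{eq:obstacle} give
\begin{equation}\label{eq:west}
w_y=O(d^{-2\eps}),\qquad w_{yy}=O(d^{-1-2\eps}),\qquad v_y=f(s)+O(d^{1-2\eps}).
\end{equation}

We flatten the boundary by a scale-dependent mollification, as for a regularized distance \cite{Lie}. Let $\Lambda(s,z):=\int\ell(s-z^2r)\omega(r)\,dr$, where $\omega$ is a standard mollifier. Then
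\begin{equation}\label{eq:Lest}
\Lambda-\ell=O(z^{2-2\eps}),\qquad\Lambda_z=O(z^{1-2\eps}),\qquad|\Lambda_s|+|\Lambda_{zz}|=O(z^{-2\eps}).
\end{equation}
At the point $y=\Lambda(s,z)-z$, the distance $d$ is comparable to $z$. The function $W(s,z):=w(s,\Lambda-z)$ is continuous up to $z=0$ with $W(s,0)=c(s)$, and
\begin{equation}\label{eq:W}
W_s-W_{zz}=(2\Lambda_z-\Lambda_z^2)w_{yy}+(\mu+\Lambda_s-\Lambda_{zz})w_y=O(z^{-4\eps}).
\end{equation}
The right side is in $L^4$. Write $W=W^0+W^1$, where $W^0$ is the Poisson extension of $\chi c$. Near $s_0$, the function $W^1$ vanishes on $z=0$, so $W^1_z\in H^{1/4}$ by (H1). Set $R:=W^1_z(\cdot,0)\in\cZ^{1/8}$.

We have $v_s=w_y$ and $W_z=(\Lambda_z-1)w_y$. Therefore \eqref{eq:west} and \eqref{eq:Lest} yield
\[
\partial_s\big[v(s,\Lambda-z)\big]=w_y+v_y\Lambda_s=-W^0_z-W^1_z+f\Lambda_s+O(z^{1-4\eps}).
\]
Let $z\downarrow0$ and take limits in distributions. The left side tends to zero, since $v(s,\Lambda-z)\to0$ uniformly. By (H2), $-W^0_z\to\partial^{1/2}(\chi c)$. Finally, $\Lambda_s\to\ell'$ in $\cZ^{-2\eps}$ and $f\in\cZ^{1/2-\eps}$, so $f\Lambda_s\to f\ell'$ by (Z2). This proves \eqref{eq:identity}.

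Under the further hypotheses, $\ell\in C^1$. We may then repeat the argument with $\Lambda(s,z)=\ell(s)$, which satisfies \eqref{eq:Lest}. Equation \eqref{eq:W} becomes
\[
W^1_s-W^1_{zz}=-\big(\mu(\ell(s)-z)+\ell'(s)\big)(W^0_z+W^1_z).
\]
The first factor lies in $H^{2\beta-1}$, and so does $W^0_z$ by (H2). If $W^1_z\in H^\theta$ with $\theta$ noninteger, (H1) improves this to $W^1_z\in H^{1+\min(\theta,2\beta-1)}$. Starting from $\theta=1/4$, finitely many steps give $W^1_z\in H^{2\beta}$. Hence $R\in\cZ^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Proposition \ref{prop:low} covers $\alpha<1/2$. By that proposition and (Z1), each hypothesis in the remaining equivalences implies $c\in\cZ^{9/20}$. So \eqref{eq:identity} is available, and $f$ and $1/f$ lie in $\cZ^{9/20}$.

For $1/2\le\alpha\le5/8$, (Z2) and \eqref{eq:identity} show that $\ell'\in\cZ^{\alpha-1/2}$ if and only if $\partial^{1/2}(\chi c)\in\cZ^{\alpha-1/2}$. By (Z1), this is the claim. In the same way, $\ell'$ is continuous if and only if $\partial^{1/2}(\chi c)$ is.

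Suppose now that the equivalence holds at an exponent $\beta$ allowed in Proposition \ref{prop:identity}, and let $\beta\le\alpha\le\beta+1/2$. Either hypothesis at exponent $\alpha$ gives both $c\in\cZ^\beta$ and $\ell\in\cZ^{\beta+1/2}$. Then $R$, $f$ and $1/f$ lie in $\cZ^\beta\subset\cZ^{\alpha-1/2}$, and \eqref{eq:identity} gives the equivalence at $\alpha$. Taking $\beta=5/8$, and then $\beta$ close to $1$, covers $\alpha<3/2$. For smooth coefficients the iteration continues indefinitely.
\end{proof}

\subsection{Contact with the myopic boundary}

We now work under the hypotheses of Theorem \ref{thm:main}. Then $b$ is continuous, and for $t\in I$ the conditions $t\notin\cN$, $h(b(t))=c(t)$ and $b(t)=\gamma(t)$ are equivalent. The first result is a finite-difference version of the Lipschitz argument in \cite{DS,CE}.

\begin{proposition}\label{prop:modulus}
If $0<\alpha<1$ and $c\in\cZ^\alpha(I)$, then $b\in\cZ^\alpha(I)$.
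\end{proposition}

\begin{proof}
Fix $t_0\in I$ and put $x_0=b(t_0)$. Choose $r,\delta>0$ such that $J:=[x_0-3r,x_0+r]\subset(\frac12,1)$ and $|b-x_0|<r$ on $I_0:=[t_0-2\delta,t_0+2\delta]\subset I$. There is $m>0$ with $-h'\ge m$ on $J$ and, by Proposition \ref{prop:mono}, $-U_x\ge m$ on $I_0\times[x_0-3r,x_0-2r]$.

Let $t,t'$ be within $\delta$ of $t_0$, and put $k=|t-t'|$, $x=b(t)$ and $y=x+Mk^\alpha$. We show that $y\ge b(t')$ if $M$ is large and $k$ is small enough in terms of $M$. This suffices, since $t$ and $t'$ may be interchanged.

Suppose that $y<b(t')$. Let $\eta$ be the minimum of $\tau^*(t',y)$, $\delta$, and the time at which $X^y$ hits $x_0-2r$. By \eqref{eq:lamperti} and Gr\"onwall's inequality,
\[
Mk^\alpha/C\le X^y_u-X^x_u\le CMk^\alpha
\]
while both processes are in $J$. For small $k$, this therefore holds on all of $[0,\eta]$. Lemma \ref{lem:dpp} gives
\[
U(t,x)-U(t',y)\ge\E\big[(mM/C-C)k^\alpha\eta+\Delta\big],\qquad\Delta:=U(t+\eta,X^x_\eta)-U(t'+\eta,X^y_\eta).
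\]
If $\eta=\tau^*(t',y)$, then $\Delta\ge0$. If $X^y_\eta=x_0-2r$, then $\Delta\ge mMk^\alpha/C-Ck$ by Proposition \ref{prop:lip}. If $\eta=\delta$, then $\Delta\ge-Ck$ by Propositions \ref{prop:lip} and \ref{prop:mono}. The constants do not depend on $M$, so for large $M$ the integrand is nonnegative in all three cases. This contradicts $U(t,x)=0<U(t',y)$.
\end{proof}

\begin{lemma}\label{lem:hopf}
If $b$ is locally Lipschitz on $I$, then $I\subset\cN$.
\end{lemma}

\begin{proof}
Take a small box $Q$ centered at $(t,b(t))$, and $x<b(t)$ close to $b(t)$. On $\{\eta_Q=\tau^*\}$ we have $X_{\eta_Q}=b(t+\eta_Q)$. By \eqref{eq:exit} and \eqref{eq:qsuper},
\[
b(t)-x=\E[b(t)-X_{\eta_Q}]\le C\,\E\eta_Q+\PP(\eta_Q<\tau^*)\le C\,\E\eta_Q\le Cq(t,x).
\]
Thus $U_{xx}(t,b(t)-)>0$. By \eqref{eq:pde} and Theorem \ref{thm:smooth}, this says that $c(t)>h(b(t))$.
\end{proof}

At a contact point, the leading term in the gain from waiting is a third moment of $B$.

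\begin{lemma}\label{lem:expansion}
Let $J\subset(\frac12,1)$ be compact and $\eps>0$. There is $\delta\in(0,1]$ such that, for all $x\in J$ and all stopping times $\tau\le\delta$,
\[
\Big|\E\big[g(x)-g(X^x_\tau)-h(x)\tau-\tfrac13\sigma(x)h'(x)B_\tau^3\big]\Big|\le\eps\,\E\tau^{3/2}.
\]
\end{lemma}

\begin{proof}
For small $r$, let $\rho$ be the exit time from $(x-r,x+r)$ and put $\eta=\tau\wedge\rho$. The Burkholder--Davis--Gundy (BDG) inequality gives $\PP(\rho<\tau)\le r^{-6}\E|X_\eta-x|^6\le C_r\E\tau^3$. By Cauchy--Schwarz and BDG, replacing $\tau$ by $\eta$ changes the expectation in the statement by at most $C_r\E\tau^3$.

With $\eta$ in place of $\tau$, that expectation equals
\[
\E\int_0^\eta\big(h(X_u)-h(x)-\sigma(x)h'(x)B_u\big)\,du .
\]
Since $h\in C^1$, \eqref{eq:lamperti} bounds the integrand in absolute value by $\eps_r|B_u|+Cu$, where $\eps_r\to0$ as $r\to0$. H\"older's inequality and BDG give $\E[\eta\sup_{u\le\eta}|B_u|]\le C\,\E\eta^{3/2}$. The total error is thus at most $(C\eps_r+C_r\sqrt\delta)\E\tau^{3/2}$. Choose $r$ first and then $\delta$.
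\end{proof}

The constant in the next lemma is that of Davis \cite{Davis} for $\E|B_\tau|^3$. We need it for the signed moment.

\begin{lemma}\label{lem:davis}
For every $\delta>0$, the supremum of $\E[-B_\tau^3]/\E\tau^{3/2}$ over nonzero stopping times $\tau\le\delta$ is $3\sqrt3$.
\end{lemma}

\begin{proof}
By Tanaka's formula, $|B_u|^3-3u|B_u|$ is a supermartingale. Hence
\[
\E|B_\tau|^3\le3(\E\tau^{3/2})^{2/3}(\E|B_\tau|^3)^{1/3},
\]
which gives the upper bound.

For the lower bound, symmetry and scaling allow us to replace $-B$ by $B$ and to use any bounded stopping time. Let $\tau:=\inf\{u\ge1:B_u\le\sqrt{3u}\}$, which is finite. On $\{B_1>\sqrt3\}$, the martingale $B_u^3-3uB_u$ is positive at time $1$ and zero at time $\tau$. It is therefore not uniformly integrable up to $\tau$, and BDG forces $\E\tau^{3/2}=\infty$. On the same event $B_{\tau\wedge n}\ge\sqrt{3(\tau\wedge n)}$ for $n\ge1$, and off it $\tau=1$. So $\E B_{\tau\wedge n}^3\ge3\sqrt3\,\E(\tau\wedge n)^{3/2}-C$. Let $n\to\infty$.
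\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:modulus}. For (iv), put $x=b(t)$ and $a=\sigma(x)|h'(x)|$, and recall that $h(x)=c(t)$. If \eqref{eq:contact} fails, then $c(t+u)\le h(x)+\lambda\sqrt u$ for small $u$, with $\lambda<\frac{3\sqrt3}2a$. Lemma \ref{lem:expansion} gives
\[
0=U(t,x)\ge\tfrac a3\,\E[-B_\tau^3]-\big(\tfrac23\lambda+\eps\big)\E\tau^{3/2}
\]
for all $\tau$ bounded by a small constant. For small $\eps$, this contradicts Lemma \ref{lem:davis}.

For (ii) and (iii), by Theorem \ref{thm:half} it suffices to show that each hypothesis implies $I\subset\cN$. For the hypotheses on $b$ this is Lemma \ref{lem:hopf}. For those on $c$ it follows from (iv), once we know that $c(t+u)-c(t)=o(\sqrt u)$. This is clear if $c\in\cZ^\alpha$ with $\alpha>1/2$.

If $c$ has a continuous half derivative, Abel inversion shows that locally, in reversed time, $c$ is a smooth function plus $\int_{-\infty}^s\phi(r)(s-r)^{-1/2}dr$ for some $\phi\in C_c(\mathbb R)$. The $C^{1/2}$ seminorm of this integral is at most $C\|\phi\|_\infty$. Approximating $\phi$ uniformly by smooth functions gives the required $o(\sqrt u)$.

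Sharpness is proved in Example \ref{ex:cusp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CE}]
Assumption B of \cite{CE} implies Assumption A and $h'<0$ on $(1/2,1)$. Theorem \ref{thm:structure} gives $1/2<b<1$. Extend $c$ as a $C^1$ function to small negative times, shift time, and apply Theorem \ref{thm:main}(ii) with $\alpha=1$. A $C^1$ cost need not lie in any $\cZ^\alpha$ with $\alpha>1$, so the converse in (ii) gives optimality. The last claim follows from (ii) for all $\alpha$.
\end{proof}

\section{Free-Boundary Integral Equation}\label{sec:integral}

The uniqueness argument follows the scheme of Peskir \cite{Peskir}, as does that of \cite{CE}. It must now accommodate the values $1/2$ and $1$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Theorem \ref{thm:smooth}, $V_t+\cL V=-c\mathbf 1_{\cC}-h\mathbf 1_{\cD}$ almost everywhere, and the It\^o--Krylov formula \cite[Section 2.10]{Krylov} applies on compact subsets of $[0,T)\times(0,1)$. The right side has one sign, $V$ is bounded, and $U(t+r,X_r)\to0$ as $r\uparrow T-t$. Removing the localization gives $V=V^b$. Under \eqref{eq:strict}, $b$ therefore satisfies all the stated conditions, by Theorem \ref{thm:structure}.

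Let $\beta$ be any solution, and put $U^\beta:=g-V^\beta\in[-\infty,g]$, with $U^\beta(T,\cdot)=0$. The strong Markov property gives, for stopping times $\eta\le T-t$,
\begin{equation}\label{eq:Ubeta}
U^\beta(t,x)=\E\Big[\int_0^\eta\ind{(t+u,X_u)\in\cC^\beta}\big(dA_u-c(t+u)\,du\big)+U^\beta(t+\eta,X_\eta)\Big].
\end{equation}
By symmetry, $U^\beta$ vanishes on both curves $\beta$ and $1-\beta$. Taking for $\eta$ their hitting time, capped at $T-t$, shows that $U^\beta=0$ off $\cC^\beta$ and $U^\beta\le U$ on $\cC^\beta$.

Suppose that $\beta(t)>b(t)$. Take $x=\beta(t)$ if $\beta(t)<1$, and any $x\in(b(t),1)$ otherwise. In both cases $U^\beta(t,x)\ge0$. By continuity of $b$ and \eqref{eq:strict}, we have $U^\beta\le U=0$ and $h<c$ on the closure of a small box centered at $(t,x)$. With positive probability, the process spends positive time in $\cC^\beta$ before leaving this box. Then \eqref{eq:Ubeta} gives $U^\beta(t,x)<0$, a contradiction. Hence $\beta\le b$.

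Suppose now that $\beta(t)<x<b(t)$, and take $\eta=\tau^*$. The last term in \eqref{eq:Ubeta} vanishes because $\beta\le b$. Off $\cC^\beta$ we have $dA_u\le c(t+u)\,du$, because $\beta\ge\gamma$. Therefore
\[
0=U^\beta(t,x)\ge\E\Big[A_{\tau^*}-\int_0^{\tau^*}c(t+u)\,du\Big]=U(t,x)>0 .
\]
This contradiction proves that $\beta=b$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Games that end early}

\begin{example}
The Wright--Fisher martingale reaches $\{0,1\}$, yet $\int_0^1\sigma^{-2}=\infty$. With squared loss or hard classification, $h(1-)=0$. So $b$ is continuous and below $1$ for every cost, and the game is always called before it ends. For absorbed Brownian motion with $T=\infty$ and $\sup c<g(1/2)$, the observer instead waits for the result.

Wright--Fisher dynamics with cross-entropy loss give $h\equiv1/2$ on $(0,1)$. If $c$ increases strictly and $c(t_0)=1/2$, then $b=1$ before $t_0$ and $b=1/2$ from $t_0$ on. Continuity can thus fail without \eqref{eq:strict}.
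\end{example}

\subsection{Rough costs}

\begin{example}\label{ex:cusp}
Let $h'<0$ on $(1/2,1)$ and $T<\infty$. Let $J\subset(\frac12,1)$ be compact and $\lambda>\frac{3\sqrt3}2\max_J\sigma|h'|$. Lemmas \ref{lem:expansion} and \ref{lem:davis} provide $\delta\in(0,1\wedge T)$ with the following property, for every cost. If $t\ge t_0:=T-\delta$ and $x\in J$, then
\begin{equation}\label{eq:stop}
c(t+u)\ge h(x)+\lambda\sqrt u\ \text{ for all }u<T-t\quad\Longrightarrow\quad U(t,x)=0 .
\end{equation}

First take $J=\{x_*\}$ and $c(t)=h(x_*)+\lambda\sqrt{(t-t_0)^+}$. Then $b(t_0)=\gamma(t_0)=x_*$. Since $\lambda$ can be arbitrarily close to its lower bound, the constant in \eqref{eq:contact} is optimal.

Next let $J$ be a neighborhood of $x_*$, let $0<\alpha\le1/2$, and take
\[
c(t)=h(x_*)+2\lambda\big((t-t_0)^+\big)^\alpha .
\]
Again $b(t_0)=x_*$. For small $r>0$, define $x_r\in J$ by $h(x_r)=h(x_*)+\lambda r^\alpha$. Then $c(t_0+r+u)-h(x_r)\ge\lambda u^\alpha\ge\lambda\sqrt u$. By \eqref{eq:stop},
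\[
b(t_0+r)\le x_r\le b(t_0)-r^\alpha/C .
\]
Thus $c\in\cZ^\alpha$, while $b$ has no better exponent than $\alpha$ at $t_0$.
\end{example}

\subsection{Asymmetric losses}

\begin{proposition}\label{prop:asym}
Let $\sigma(x)=x(1-x)$ and $T=\infty$. There are smooth $g$ and $c$ that satisfy Assumption B of \cite{CE}, apart from the symmetry of $g$ and $\cL g$, for which a time slice of $\cC$ is disconnected and $V$ is not differentiable in $t$ at an interior point.
\end{proposition}

\begin{proof}
For $j\ge0$, let $g_j$ solve $-\cL g_j=j$ with zero boundary values. The Green function gives $\|g_j\|_{C^1}\le C\int_0^1j\sigma^{-2}$. Choose a symmetric $h_0\in C_c^\infty((0,1))$ that is nonincreasing on $[\frac12,1)$ and equal to $1$ on $[\frac14,\frac34]$. Let $V_0$ and $U_0$ be the time-independent solutions for the loss $g_{h_0}$ and the constant cost $1/2$. The function $V_0$ is concave and lies between $0$ and $g_{h_0}$, so it is Lipschitz. It satisfies $\cL V_0\ge-1/2$ almost everywhere. On $[\frac14,\frac34]$ we have $U_0>0$ and $\cL U_0=-1/2$. By symmetry, we can fix
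\[
U_0(\tfrac13)<M'<M<U_0(\tfrac12).
\]

Given $\lambda>0$ and $\eps\in(0,1)$, choose a smooth $j>0$ on $(0,1)$ with a narrow peak at $1/4$, such that
\[
j'>0\text{ on }(0,\tfrac14),\quad j'<0\text{ on }(\tfrac14,1),\quad j(\tfrac14)>M\lambda,\quad j(\tfrac3{10})\le1,\quad\int_0^1j\sigma^{-2}\le\eps .
\]
Set $h=h_0+j$, $g=g_h$ and $c(t)=\frac12+M\lambda e^{-\lambda t}$. Then $h'$ is positive on $(0,\frac14)$ and negative on $(\frac14,1)$. Moreover $\frac12\le c<h(\frac14)$, $|c'/c|\le\lambda$, and $\sigma'$ is bounded. All the hypotheses of \cite{CE} other than symmetry therefore hold.

Consider the parabola
\[
\psi(x):=g(\tfrac13)+g'(\tfrac13)(x-\tfrac13)-K(x-\tfrac13)^2 .
\]
The norm $\|g\|_{C^1}$, and $|g''|$ near $1/3$, are bounded independently of $\lambda$ and $\eps$. Also $\psi-V_0\le U_0(\frac13)+C\eps+C/K$. We can thus fix $K$ and $\eps$, independently of $\lambda$, so that $\psi\le g$ and $\psi-V_0\le M'$ on $[0,1]$. Now fix $\lambda>K/(M-M')$, and then $j$. The function $\phi:=e^{-\lambda t}\psi+(1-e^{-\lambda t})V_0$ satisfies $\phi\le g$ and
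\[
\phi_t+\cL\phi\ge-(\lambda M'+K)e^{-\lambda t}-\tfrac12\ge-c .
\]
Optional sampling gives $V(0,\frac13)\ge\phi(0,\frac13)=g(\frac13)$. The same argument, with $Me^{-\lambda t}$ in place of $M$, gives $U(t,\frac13)=0$ for all small $t$.

On the other hand, $U(t,\frac14)>0$ because $h(\frac14)>c(t)$. Since $h\ge h_0$, we also have
\begin{equation}\label{eq:lower}
U(t,x)\ge U_0(x)-Me^{-\lambda t},
\end{equation}
and so $U(t,\frac12)>0$. The slices of $\cC$ are therefore disconnected for small $t$.

By \eqref{eq:lower}, there is a last time $t_*>0$ at which $U(t_*,x_*)=0$ for some $x_*\in(\frac14,\frac12)$. Since $c$ decreases, $U$ is nondecreasing in $t$, and so $U(t,x_*)=0$ for $t\le t_*$. For $t>t_*$, the time $\tau^*(t,x_*)$ is at least the exit time $\rho$ from $(\frac14,\frac12)$. Using it in the problem started at $t+k$, where $k>0$, we get
\[
U(t+k,x_*)-U(t,x_*)\ge\E\int_0^\rho\big(c(t+u)-c(t+k+u)\big)du=Me^{-\lambda t}(1-e^{-\lambda k})\,\E[1-e^{-\lambda\rho}].
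\]
Let $t\downarrow t_*$. At $t_*$, the right difference quotients of $U(\cdot,x_*)$ stay bounded away from zero as $k\downarrow0$, while the left ones vanish.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For symmetric win-martingales with a unimodal gain rate, the free-boundary solution needs only a positive continuous cost and is compatible with early termination. Away from contact with the myopic boundary, the optimal threshold is exactly half a derivative smoother than the cost. Under strict unimodality, contact requires the cost to rise at least at the square-root rate in \eqref{eq:contact}. This explains the jump in the optimal exponent at $1/2$.

Two questions are not settled here. At times when $b$ reaches $1/2$ or $1$, we prove continuity under \eqref{eq:strict} but give no modulus. Such times do not occur under the hypotheses of \cite{CE}. For asymmetric games, Proposition \ref{prop:asym} rules out a description by two curves, and a general theory will have to allow components of the continuation region to merge.

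\end{document}
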